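\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\VC}{\textsc{VertexCover}}

\newcommand{\mainstatement}{%
  There is a deterministic algorithm that is given a graph $G$ on $n$ vertices, without coordinates or model parameters, and has the following properties.
  \begin{enumerate}
  \item[(a)] For every strongly hyperbolic unit disk graph $G$ it finds a minimum vertex cover in $\Oh(n^4)$ time. If the vertices have weights, it finds a cover of minimum weight within the same bound.
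  \item[(b)] If $G$ is an unweighted hyperbolic random graph with constants $\alpha > 1/2$ and $\bar\kappa > 0$, then its running time is $\Oh(n)$, with high probability and in expectation.
  \end{enumerate}}

\title{Vertex Cover on Hyperbolic Random Graphs without Coordinates:\\
Polynomial Time Always, Linear Time with High Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \VC{} problem is NP-complete, but two polynomial-time algorithms are known for it on hyperbolic random graphs. One needs only the graph and is fast with high probability. The other is fast on every instance and needs the coordinates of the vertices.

  We show that neither randomness nor coordinates are necessary. Given only the graph, a vertex cover of minimum weight can be found in $\Oh(n^4)$ time on every strongly hyperbolic unit disk graph, that is, on every graph that the model can produce for any choice of its parameters. On unweighted hyperbolic random graphs with constant average degree and any power-law exponent above~$2$, the algorithm takes optimal time $\Oh(n)$, with high probability and in expectation.

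  The worst-case bound uses a single consequence of the geometry: when the vertices are sorted by angle, any two crossing edges span a triangle. We do not compute this order, but we prove that the graph reveals enough of it. A reduction from clique problems indicates that, with weights, linear time cannot be expected in the worst case.
\end{abstract}

\section{Introduction}

A \emph{vertex cover} of a graph with $n$ vertices and $m$ edges is a vertex set that meets every edge, and \VC{} asks for a smallest one. The vertex covers are the complements of the independent sets, so it is equivalent to ask for a largest independent set. The problem is NP-complete, yet large real-world instances are routinely solved to optimality~\cite{ai}.

To explain this, Bläsius, Fischbeck, Friedrich, and Katzmann~\cite{bffk} turned to the \emph{hyperbolic random graphs} of Krioukov et al.~\cite{kpkvb}. Here the vertices are random points in a hyperbolic disk of radius $R$, and two of them are adjacent if their distance is at most $R$. Like many real networks, these graphs have power-law degrees and high clustering~\cite{gpp}. The main theorem of~\cite{bffk} says that \VC{} can be solved on them in polynomial time, with high probability. Its proof shows that the dominance reduction rule leaves a graph of pathwidth $\Oh(\log n)$, so the degree of the polynomial depends on the constant hidden in this bound. Later, Bläsius, Friedrich, and Katzmann~\cite{bfk} reached time $\Oh(m \log n)$ at the price of a $(1 + o(1))$-approximation.

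Both results depend on the points being random. Arbitrary placements yield the \emph{strongly hyperbolic unit disk graphs}~\cite{bfks}. Bläsius, von der Heydt, Kisfaludi-Bak, Wilhelm, and van Wordragen~\cite{bhkww} solve the problem in time $n^{\Oh(1 + (\log n)/r)}$ for arbitrary intersection graphs of hyperbolic disks of radius $r$. This is polynomial for every outcome of the random model. However, their algorithm works with Voronoi diagrams and needs the coordinates of the vertices, which a network usually does not come with. A standard way of avoiding coordinates is to use a tree decomposition whose bags have bounded independence number. Bläsius, Dohse, Haun, and Merker~\cite{bdhm} showed that strongly hyperbolic unit disk graphs need not have one.

We remove both assumptions at once. Our algorithm sees only the graph and solves \VC{} on every strongly hyperbolic unit disk graph in $\Oh(n^4)$ time. It allows any disk radius, and it allows vertex weights, for which the dominance rule is not valid. On unweighted hyperbolic random graphs it runs in $\Oh(n)$ time, with high probability and in expectation. Thus the polynomial in the theorem of~\cite{bffk} can be replaced with the optimal bound.

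Several ingredients have predecessors. We use Tarjan's decomposition by clique separators~\cite{tarjan}. Our dynamic program is in the spirit of the one for graphs without asteroidal triples~\cite{bkkm}, and folding nested subproblems into vertex weights goes back to Gavril's work on circle graphs~\cite{gavril}. The idea that vertices near the boundary eliminate those of high degree is from~\cite{bffk}. Maus, Ruff, Simons, and Skretas~\cite{mrss} delete neighborhoods to shatter hyperbolic random graphs into polylogarithmic components, in order to compute inclusion-maximal independent sets distributedly. The main new step here is to read off from the graph alone which edges pass between two given vertices in the hidden angular order.

\section{Preliminaries}

Let $G = (V, E)$ be a simple graph. We write $N(v)$ for the neighborhood of $v$ and $N[v] = N(v) \cup \{v\}$. For $S \subseteq V$, the set $N(S)$ consists of the vertices outside of $S$ with a neighbor in $S$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. Given real vertex weights $w$, possibly negative, $\opt(S)$ is the maximum weight of an independent subset of $S$. We always compute independent sets and return the complement at the end. Graphs are given as adjacency lists, and weights are added, subtracted, and compared in constant time.

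\subparagraph{The Hyperbolic Plane.}

A point $p$ has a radius $r(p)$, its distance to the origin $O$, and an angle $\varphi(p)$. Two points with radii $r, r'$ and angular distance $\Delta \in [0, \pi]$ satisfy
\begin{equation}
  \label{eq:distance}
  \cosh(\dist(p, p')) = \cosh(r - r') + 2\sin^2(\Delta/2)\sinh(r)\sinh(r').
\end{equation}
The closed disk of radius $R$ around $p$ is $B_p(R)$. Disks and half-planes are convex, and the points that are strictly closer to $p$ than to $p' \ne p$ form an open half-plane.

\subparagraph{Hyperbolic Random Graphs.}

A graph is a \emph{strongly hyperbolic unit disk graph} if, for some $R > 0$, its vertices can be placed in $B_O(R)$ such that two are adjacent exactly if their distance is at most $R$. For a \emph{hyperbolic random graph} we fix constants $\alpha > 1/2$ and $\bar\kappa > 0$ and set $R = 2\log(8n/(\pi\bar\kappa))$. The $n$ vertices are placed independently, with a uniform angle and an independent radius of density $\alpha\sinh(\alpha r)/(\cosh(\alpha R) - 1)$ on $[0, R]$. The power-law exponent is $2\alpha + 1$, and $\bar\kappa$ controls the average degree. This is the model of~\cite{bffk}, where additionally $\alpha < 1$.

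We call $\lambda_v = e^{(R - r(v))/2} \in [1, e^{R/2}]$ the \emph{reach} of $v$. Since $\Pr[r(v) \le r] = \sinh^2(\alpha r/2)/\sinh^2(\alpha R/2) \le e^{-\alpha(R - r)}$, we have
\begin{equation}
  \label{eq:tail}
  \Pr[\lambda_v \ge t] \le t^{-2\alpha} \qquad \text{for } t \ge 1.
\end{equation}

\subparagraph{Circular Orders.}

Let $V$ be ordered around a circle. A pair $\{x, y\}$ divides the other vertices into two \emph{sides}. Another pair \emph{crosses} it if it has one vertex on each side. In that case, every path that joins the second pair and avoids $x$ and $y$ has an edge crossing $\{x, y\}$. Two disjoint sets \emph{interleave} if a pair from one crosses a pair from the other. Using the previous observation twice shows that two disjoint connected subgraphs that interleave contain crossing edges.

We call the order \emph{triangular} if, whenever $a, b, c, d$ appear in this circular order and $ac, bd \in E$, we have
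\begin{equation}
  \label{eq:T}
  (ab \in E \text{ or } cd \in E) \quad\text{and}\quad (ad \in E \text{ or } bc \in E). \tag{T}
\end{equation}
Equivalently, any two crossing edges \emph{span a triangle}: three of their four endpoints are pairwise adjacent. Induced subgraphs inherit triangular orders.

\subparagraph{Clique Separators.}

An \emph{atom} is a connected graph that cannot be disconnected by deleting a clique.

\begin{theorem}[Tarjan~\cite{tarjan}]
  \label{thm:tarjan}
  For a connected graph $G$ one can compute in $\Oh(nm)$ time a partition of $V$ into non-empty sets $D_1, \dots, D_\ell$ and cliques $K_i \subseteq D_{i+1} \cup \dots \cup D_\ell$, with $K_\ell = \emptyset$, such that $G[D_i \cup K_i]$ is an atom and $K_i$ contains all neighbors of $D_i$ in $D_{i+1} \cup \dots \cup D_\ell$.
\end{theorem}

\subparagraph{Probabilities.}

A bound holds \emph{with high probability (whp.)} if, for every constant $c$, it holds with probability $1 - \Oh(n^{-c})$. Hidden constants may depend on $c$, $\alpha$, and $\bar\kappa$.

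In the \emph{Poisson model}, the number of vertices is Poisson distributed with mean $n$, which makes disjoint regions of the disk independent. There are exactly $n$ vertices with probability $\Theta(n^{-1/2})$, and conditioning on this gives the original model. So bounds that hold whp.\ in the Poisson model also do in the original one.

A Poisson variable $Z$ with mean $\mu$ satisfies $\Pr[Z \ge x] \le 2^{-x}$ for $x \ge 6\mu$, and $\Pr[Z \ge h] \le \mu^h$ for integers $h \ge 1$. By Hoeffding's inequality~\cite{hoeffding}, a sum of at most $k$ independent variables in $[0, B]$ exceeds its mean by $x$ with probability at most $\exp(-2x^2/(kB^2))$. By Harris' inequality~\cite{harris}, increasing events of independent bits occur together with at least the product of their probabilities.

\section{Vertex Cover without Coordinates}

A vertex $v$ is \emph{simplicial} if $N[v]$ is a clique. In an unweighted graph, a maximum independent set then contains exactly one vertex of $N[v]$, which can be exchanged for $v$. Hence it is safe to choose $v$ and to delete $N[v]$. This special case of the dominance rule, followed by an exact algorithm for the remaining components, yields our main theorem.

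\begin{theorem}
  \label{thm:main}
  \mainstatement
\end{theorem}

We prove part~(a) for all graphs that have a triangular order. Section~\ref{sec:crossing} shows that the angular order is triangular and that the sides of an edge can partly be recognized in the graph. Section~\ref{sec:splitting} gives a dynamic program that needs a suitable linear order of the vertices, and Section~\ref{sec:atoms} finds such orders in auxiliary graphs derived from the atoms. For part~(b), Section~\ref{sec:simplicial} bounds the running time by a sum of local geometric quantities, and Section~\ref{sec:concentration} shows that this sum is linear.

\subsection{Crossing Edges}
\label{sec:crossing}

The following lemma is the only place where part~(a) uses the geometry.

\begin{lemma}
  \label{lem:triangular}
  Sorting the vertices of a strongly hyperbolic unit disk graph by angle, with ties broken arbitrarily, gives a triangular order.
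\end{lemma}
\begin{proof}
  Let $a, b, c, d$ appear in this order with $ac, bd \in E$. It suffices to prove the second half of~\eqref{eq:T}, as the first follows by rotating the names. So suppose that $ad, bc \notin E$. Then none of the four vertices lies at $O$. By reflecting the plane and exchanging $a$ with $b$ and $c$ with $d$, we may assume $r(b) \le r(a)$. The rays from $O$ through $a$ and $c$ bound two closed sectors with total angle $2\pi$, one containing $b$ and the other containing $d$.

  Assume first that the sector of $b$ has angle at most $\pi$. Let $a'$ be the point with radius $r(a)$ and angle $\varphi(b)$. By~\eqref{eq:distance}, $\dist(a', c) \le \dist(a, c) \le R$. The disk $B_c(R)$ contains $O$ and $a'$, and thus also $b$, which contradicts $bc \notin E$.

  Otherwise the sector of $d$ has angle less than $\pi$, so the ray from $O$ through $d$ meets the segment $ac$ in a point $q$. The disk $B_a(R)$ contains $O$ and $q$ but not $d$. Hence $q$ lies on the segment $Od$. Let $H$ be the half-plane of points strictly closer to $a$ than to $b$. It contains $a$ and $c$, so $q \in H$. Its complement contains $O$ and $d$, so $q \notin H$. This is a contradiction.
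\end{proof}

Until the end of Section~\ref{sec:atoms}, let $G$ have a fixed triangular order, which is unknown to the algorithm. Cutting the circle somewhere gives a linear order $<$. A vertex $c$ lies \emph{under} an edge $xy$ if it is between $x$ and $y$ in this order and adjacent to neither.

\begin{lemma}
  \label{lem:acyclic}
  The digraph that has the arcs $(x, c)$ and $(y, c)$ whenever $c$ lies under an edge $xy$ is acyclic.
\end{lemma}
\begin{proof}
  Number the vertices increasingly along $<$ and let $\Phi(v) = \sum_{u \in N[v]} 2^u$. Let $c$ lie under $xy$ with $x < c < y$. If $d > y$ is a neighbor of $c$, then $cd$ crosses $xy$, and~\eqref{eq:T} yields $xd, yd \in E$. Moreover, $y$ belongs to $N[x]$ and $N[y]$ but not to $N[c]$. Thus $\Phi(x) > \Phi(c)$ and $\Phi(y) > \Phi(c)$.
\end{proof}

To find such arcs without the order, we have to tell the sides of an edge $xy$ apart. Let
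\[
  X = N(x) \setminus N[y], \qquad Y = N(y) \setminus N[x], \qquad U = V \setminus (N[x] \cup N[y]).
\]
Let $G_{xy}$ be obtained from $G[X \cup Y \cup U]$ by deleting the edges inside $X$ and those inside $Y$. A vertex of $U$ is \emph{anchored} for $xy$ if its component in $G[U]$ has a neighbor in $X$ and a neighbor in $Y$. These notions depend only on the graph.

\begin{lemma}
  \label{lem:sides}
  Every component of $G_{xy}$ lies on one side of $\{x, y\}$. Conversely, two anchored vertices on the same side lie in the same component of $G_{xy}$.
\end{lemma}
\begin{proof}
  An edge of $G_{xy}$ contains no common neighbor of $x$ and $y$, and it lies neither inside $N(x)$ nor inside $N(y)$. So it spans no triangle with $xy$ and cannot cross $xy$. This proves the first claim.

  Now suppose that two different components $C$ and $C'$ on the same side both contain an anchored vertex. In particular, both meet $X$ and $Y$. For this proof, order that side linearly from $x$ to $y$. On it, $X$ precedes $Y$. Indeed, if $x < h < g < y$ with $h \in Y$ and $g \in X$, then~\eqref{eq:T} applied to $xg$ and $hy$ gives $xh \in E$ or $gy \in E$, and both are false.

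  Next, $C$ and $C'$ do not interleave. Otherwise they contain crossing edges of $G_{xy}$. These span a triangle of $G$, which consists of one of the two edges, say $ab$, and a vertex $g$ of the other component. The edges $ga$ and $gb$ are missing in $G_{xy}$, so $a, b, g$ are all in $X$ or all in $Y$. But then $ab$ is not an edge of $G_{xy}$.

  Say the first vertex of $C \cup C'$ belongs to $C$. As there is no interleaving, each vertex of $C$ lies before all of $C'$ or after all of $C'$. Since $C'$ meets both $X$ and $Y$, the vertices of $C \cap X$ lie before $C'$ and those of $C \cap Y$ lie after it. Let $p \in C$ be anchored. By reversing the order and exchanging $x$ and $y$, we may assume that $p$ lies before $C'$. There is a path from $p$ to $Y$ whose other vertices are all in $U$. It belongs to $C$, so it has an edge $ab$ with $a$ before and $b$ after $C'$. Note that $a, b \notin X$.

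  Take $g \in C' \cap X$. Then $x < a < g < b$, and~\eqref{eq:T} applied to $xg$ and $ab$ gives $xa \in E$ or $gb \in E$. The former is impossible because $a \in U \cup Y$. The latter would be an edge of $G_{xy}$ between $C'$ and $C$.
\end{proof}

\subsection{Splitting Orders}
\label{sec:splitting}

Let $H$ be any vertex-weighted graph with vertices $v_1, \dots, v_k$, and let $V_t = \{v_{t+1}, \dots, v_k\}$. Consider an independent triple $\{a, b, c\}$ whose last vertex is $v_t$. We say that $c$ \emph{splits} the triple if no path from $a$ to $b$ has all its inner vertices in $V_t \setminus N(c)$. The order $v_1, \dots, v_k$ is \emph{splitting} if every independent triple is split by one of its members. With such an order, a dynamic program only has to remember two chosen vertices at a time.

\begin{lemma}
  \label{lem:dp}
  Given a splitting order of $H$, an independent set of maximum weight can be found in $\Oh(k^3)$ time.
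\end{lemma}
\begin{proof}
  For an independent set $S \subseteq \{v_1, \dots, v_t\}$ let $F_t(S) = \opt(V_t \setminus N(S))$. We want $F_0(\emptyset)$, and $F_k$ is zero. For independent $S \subseteq \{v_1, \dots, v_{t-1}\}$ we have
  \begin{equation}
    \label{eq:branch}
    F_{t-1}(S) =
    \begin{cases}
      F_t(S) & \text{if } v_t \in N(S),\\
      \max\{F_t(S),\ w(v_t) + F_t(S \cup \{v_t\})\} & \text{otherwise.}
    \end{cases}
  \end{equation}
  We store only the $\Oh(k^3)$ values with $|S| \le 2$. Suppose that~\eqref{eq:branch} asks for a triple $\{a, b, c\}$, split by $c$. No component of $H[V_t \setminus N(c)]$ contains neighbors of both $a$ and $b$. Therefore
  \begin{equation}
    \label{eq:triple}
    F_t(\{a, b, c\}) = F_t(\{a, c\}) + F_t(\{b, c\}) - F_t(\{c\}),
  \end{equation}
  as this identity holds for the contribution of each component.

  To find the splitting member, note that $a$ splits $\{a, b, v_t\}$ exactly if $b$ has no neighbor in the component of $v_t$ in $H[V_{t-1} \setminus N(a)]$. For fixed $a$, we insert its later non-neighbors in reverse order and keep, for each component, a Boolean vector of the vertices adjacent to it. There are at most $k$ insertions and $k$ merges, each taking $\Oh(k)$ time. So we can test the first two members of all triples in $\Oh(k^3)$ time. If neither splits the triple, then the last one does.

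  It remains to recover a solution. Let $\chi_t(S) \in \{0, 1\}^k$ be the lexicographically smallest indicator vector of a set attaining $F_t(S)$. It follows~\eqref{eq:branch} if ties are resolved against $v_t$. It is also determined separately on each component, so~\eqref{eq:triple} holds for $\chi$ in place of $F$. Thus, modulo~$2$, each $\chi_{t-1}(S)$ with $|S| \le 2$ is a sum of at most three vectors $\chi_t(S')$ with $|S'| \le 2$, and possibly the $t$-th unit vector. Starting from $\chi_0(\emptyset)$, we substitute these formal sums for $t = 1, \dots, k$ and cancel equal terms in pairs. Each round handles $\Oh(k^2)$ terms, and the unit vectors that remain form the solution.
\end{proof}

\subsection{Independent Sets in Atoms}
\label{sec:atoms}

Lemma~\ref{lem:sides} only locates anchored vertices. The others are cut off by the neighborhood of a single vertex, and we treat them as separate subproblems. In an atom these subproblems are well behaved.

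\begin{lemma}
  \label{lem:atom}
  Let $G$ be an atom, let $u \in V$, and let $C$ and $C'$ be different components of $G - N[u]$.
  \begin{enumerate}
  \item[(i)] For each $v \in C'$, the set $C \cup \{u\}$ lies in one component of $G - N[v]$.
  \item[(ii)] For each $z \in C$, the set $C'$ lies on one side of $\{u, z\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The set $N(C) \subseteq N(u)$ separates $C$ from $u$, so it contains non-adjacent vertices $s$ and $s'$. We claim that no $v \in C'$ is adjacent to both. Otherwise $u$, $v$, and a shortest path from $s$ to $s'$ through $C$ induce a subdivision of $K_{2,3}$. It has no triangle, so none of its edges cross. This is impossible because it is not outerplanar.

  For~(i) we may thus assume $sv \notin E$. Then $C \cup \{s, u\}$ is connected and avoids $N[v]$.

  If~(ii) fails, then an edge $vv'$ of $C'$ crosses $\{u, z\}$. Take a path that starts with $u, s$ and continues inside $C$ to $z$. One of its edges crosses $vv'$ and spans a triangle with it. Only $s$ can have a neighbor in $C'$ on this path, so the triangle is $svv'$. The same holds for $s'$. Hence $v$ is adjacent to $s$ and $s'$, contrary to the claim.
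\end{proof}

Let $G$ be an atom. Fix a \emph{root} $\rho \in V$ and a component $D$ of $G - N[\rho]$. For $v \in D$, let $A(v)$ be the component of $G - N[v]$ that contains $\rho$. The union of the other components is the \emph{shadow} $\Sh(v)$. Let $G^*$ be obtained from $G[D]$ by joining each vertex to all vertices in its shadow, and give it the weights
\[
  w^*(v) = w(v) + \opt(\Sh(v)).
\]

\begin{lemma}
  \label{lem:shadow}
  For each $v \in D$ we have $\Sh(v) \subseteq D \setminus \{v\}$. Moreover, an independent set of $G^*$ of maximum $w^*$-weight, together with optimal solutions for the shadows of its members, is an optimal solution for $G[D]$.
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lem:atom}(i) to the components of $\Sh(v)$, with $C' = A(v)$. This gives:
  \begin{equation}
    \label{eq:shadow}
    \text{for } z \in A(v), \text{ the set } \Sh(v) \cup \{v\} \text{ lies in one component of } G - N[z].
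  \end{equation}
  The choice $z = \rho$ proves the first claim.

  Next let $u \in \Sh(v)$. By Lemma~\ref{lem:atom}(i) with $C = A(v)$, the vertices $\rho$ and $v$ are connected in $G - N[u]$, that is, $v \in A(u)$. By~\eqref{eq:shadow}, $\Sh(u) \cup \{u\}$ lies in one component of $G - N[v]$, so $\Sh(u) \subseteq \Sh(v)$. Hence lying in the shadow of a vertex is a strict partial order on $D$. The maximal elements of an independent set $I$ of $G[D]$ are independent in $G^*$, and their shadows contain the rest of $I$. So their $w^*$-weight is at least $w(I)$.

  Conversely, let $u$ and $v$ be non-adjacent in $G^*$. Then $u \in A(v)$ and $v \in A(u)$, and~\eqref{eq:shadow} gives $\Sh(v) \cup \{v\} \subseteq A(u)$. Thus $\Sh(v) \cup \{v\}$ and $\Sh(u) \cup \{u\}$ are anticomplete. Consequently, every independent set $J$ of $G^*$ extends as described to an independent set of $G[D]$ of weight $w^*(J)$.
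\end{proof}

The benefit of $G^*$ is that all vertices that matter for a splitting order are now anchored. Define a digraph $\Gamma$ on $D$ as follows. It has the arcs $(x, c)$ and $(y, c)$ whenever $xy$ is an edge of $G[D]$ and the vertices $\rho$ and $c$ are anchored for $xy$ and lie in different components of $G_{xy}$. Here, anchoring and $G_{xy}$ refer to the whole atom $G$.

\begin{lemma}
  \label{lem:order}
  The digraph $\Gamma$ is acyclic, and each of its topological orders is a splitting order of $G^*$.
\end{lemma}
\begin{proof}
  Cut the circle at $\rho$ to obtain the linear order $<$. If $xy$ and $c$ give rise to arcs of $\Gamma$, then $\rho$ and $c$ are on different sides of $\{x, y\}$ by Lemma~\ref{lem:sides}. So $c$ lies under $xy$, and $\Gamma$ is acyclic by Lemma~\ref{lem:acyclic}.

  Now let $xy$ be an edge of $G^*$, and let $c \in D$ with $x < c < y$ be adjacent to neither of them in $G^*$. We claim that $(x, c)$ and $(y, c)$ are arcs of $\Gamma$. The vertices $\rho$ and $c$ both lie in $A(x) \cap A(y)$, and they are on different sides of $\{x, y\}$. By Lemma~\ref{lem:atom}(ii), this rules out $y \in \Sh(x)$ and $x \in \Sh(y)$. Hence $xy \in E$. By Lemma~\ref{lem:sides}, $\rho$ and $c$ lie in different components of $G_{xy}$, and thus of $G[U]$. They are joined by a path in $A(x) \subseteq U \cup Y$, so both of their components in $G[U]$ have a neighbor in $Y$. A path in $A(y)$ likewise gives neighbors in $X$. So $\rho$ and $c$ are anchored, which proves the claim.

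  Finally, let $a < c < b$ be an independent triple of $G^*$. Every path from $a$ to $b$ in $G^*$ that avoids $c$ and its neighbors has an edge $xy$ with $x < c < y$. Both $x$ and $y$ precede $c$ in the topological order. As $ab$ is not an edge, one of them is an inner vertex of the path. Hence $c$ splits the triple.
\end{proof}

We can now solve the problem on every graph that has a triangular order.

\begin{theorem}
  \label{thm:worst-case}
  Let $G$ be a vertex-weighted graph that has a triangular order. An independent set of maximum weight can be found in $\Oh(n^4)$ time without knowing the order.
\end{theorem}
\begin{proof}
  First let $G$ be an atom with $k$ vertices and $\bar m$ non-adjacent pairs. We solve $G$ and all graphs $G - N[\rho]$ in total time $\Oh(k^3 + k^2\bar m)$.

  We compute the components of all $G - N[v]$ in $\Oh(k^3)$ time. For each edge $xy$ we compute the components of $G_{xy}$ and the anchored vertices. If $\bar d(v)$ is the number of non-neighbors of $v$, then $G_{xy}$ has at most $\bar d(x) + \bar d(y)$ vertices. So this takes $\Oh(k(1 + \bar d(x) + \bar d(y)))$ time per edge and $\Oh(k^3 + k^2\bar m)$ time in total.

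  Then we process all pairs $(\rho, D)$, where $D$ is a component of $G - N[\rho]$, by increasing $|D|$. For $v \in D$, each component of $\Sh(v)$ is a component of $G - N[v]$ that is smaller than $D$, so it has been solved already. We build $G^*$, $w^*$, and $\Gamma$ and solve $D$ with Lemmas~\ref{lem:dp}, \ref{lem:shadow}, and~\ref{lem:order}, all in $\Oh(k^2|D|)$ time. The sizes $|D|$ sum up to $2\bar m$. Combining components solves each $G - N[\rho]$, and $\opt(V)$ is the largest of $0$ and the values $w(\rho) + \opt(V \setminus N[\rho])$.

  For a general graph, which we may assume to be connected, we follow Tarjan~\cite{tarjan}. We process the sets $D_1, \dots, D_\ell$ of Theorem~\ref{thm:tarjan} in this order. In step $i$ we run the above procedure once on $G[D_i \cup K_i]$, with the weights on $K_i$ temporarily set to zero. This solves $D_i$ and, for each $s \in K_i$, the set $D_i \setminus N(s)$. We delete $D_i$ and add $\opt(D_i \setminus N(s)) - \opt(D_i)$ to the weight of each $s \in K_i$. An independent set of the remaining graph has at most one vertex in $K_i$. So its new weight plus $\opt(D_i)$ equals the old weight of its best extension into $D_i$, and we obtain an optimal solution by extending in reverse order.

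  Each non-adjacent pair of the $i$-th atom has a vertex in $D_i$ and thus occurs in no later atom. Hence the values $\bar m$ of the at most $n$ atoms sum up to at most $n^2$, and the total time is $\Oh(n^4)$.
\end{proof}

\subsection{Simplicial Vertices in Hyperbolic Random Graphs}
\label{sec:simplicial}

On unweighted graphs we first remove simplicial vertices. Testing all vertices directly would be too slow. We therefore call a vertex a \emph{candidate} if none of its neighbors has a smaller degree. Every simplicial vertex is a candidate. The algorithm has three steps.

\begin{enumerate}
\item List all pairs of neighbors of each candidate and radix sort them together with the edges. This determines the simplicial vertices of $G$.
\item Go through these vertices. Whenever such a vertex $v$ is still present, add it to the independent set and delete $N[v]$.
\item Solve each remaining component using Theorem~\ref{thm:worst-case}.
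\end{enumerate}

This is correct because vertices stay simplicial when others are deleted. Adjacent simplicial vertices have the same closed neighborhood, so Step~2 deletes $N[v]$ for \emph{every} simplicial vertex $v$ of $G$. The running time is
\begin{equation}
  \label{eq:time}
  \Oh\Big(n + m + \sum_{v \text{ candidate}} \deg(v)^2 + \sum_{C} |C|^4\Big),
\end{equation}
where $C$ ranges over the components in Step~3.

For the analysis, let $\delta(u, v)$ be the angular distance of $u$ and $v$ multiplied by $e^{R/2}$. We need a version of the usual adjacency estimate~\cite{gpp} that holds for all radii.

\begin{lemma}
  \label{lem:reach}
  If $\delta(u, v) \le \lambda_u\lambda_v$, then $u$ and $v$ are adjacent. If they are adjacent, then $\delta(u, v) \le 9\lambda_u\lambda_v$.
\end{lemma}
\begin{proof}
  Let $r \ge r'$ be the radii, $\Delta$ the angular distance, and $\theta = e^{(R - r - r')/2} = e^{-R/2}\lambda_u\lambda_v$. Let $\Delta \le \theta$. Using $1 - e^{-2x} \le 2(1 - e^{-x})$, the last summand in~\eqref{eq:distance} is at most
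  \[
    \frac{e^R}{2}(1 - e^{-r})(1 - e^{-r'}) \le \frac{e^R}{2}(1 - e^{-(2R - r')})(1 - e^{-r'}) = \cosh(R) - \cosh(R - r').
  \]
  Since $\cosh(r - r') \le \cosh(R - r')$, the vertices are adjacent.

  Now let them be adjacent. If $r + r' \le R + 2$, then $\Delta \le \pi \le 9/e \le 9\theta$. Otherwise $r, r' > 2$, so $\sinh(r)\sinh(r') \ge e^{r + r'}/5$. With $\sin(\Delta/2) \ge \Delta/\pi$, Equation~\eqref{eq:distance} gives $2(\Delta/\pi)^2e^{r + r'}/5 \le \cosh(R) - 1 \le e^R/2$, and hence $\Delta \le 4\theta$.
\end{proof}

For large $n$, divide the disk into $\nu = \Theta(n)$ congruent sectors, called \emph{cells}, of $\delta$-width $W \in [2000, 4000]$. We index them cyclically and write $|i - j|$ for the cyclic distance. If $u$ and $v$ are adjacent and lie in cells $i$ and $j$, then
\begin{equation}
  \label{eq:cells}
  |i - j| \le \lambda_u\lambda_v.
\end{equation}
This is clear for $|i - j| \le 1$. Otherwise it follows from $W|i - j|/2 \le \delta(u, v) \le 9\lambda_u\lambda_v$.

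A cell is \emph{good} if it contains exactly one vertex of reach less than $W$, and this vertex has reach at most $2$ and an angle in the middle third of the cell. We call this vertex a \emph{guard}.

\begin{lemma}
  \label{lem:guard}
  Every guard is simplicial and adjacent to all other vertices of its cell.
\end{lemma}
\begin{proof}
  We use Lemma~\ref{lem:reach}. Another vertex $u$ in the cell of a guard $g$ has $\delta(u, g) \le W \le \lambda_u$, so it is adjacent to $g$. A neighbor $u$ outside of the cell has $W/3 \le \delta(u, g) \le 18\lambda_u$. Thus all neighbors have reach at least $36$, and any two of them satisfy $\delta(u, u') \le 18(\lambda_u + \lambda_{u'}) \le \lambda_u\lambda_{u'}$.
\end{proof}

A \emph{survivor} is a vertex that is neither a guard nor adjacent to one. Only survivors reach Step~3. Let $L_i$ be the distance from cell $i$ to the nearest good cell, or $\infty$ if there is none. We call cell $j$ a \emph{barrier} if
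\begin{equation}
  \label{eq:barrier}
  4W^2L_i^2 \le |i - j| \qquad \text{for all cells } i.
\end{equation}
Let $M_i$ be the least $s \ge 1$ such that there is a barrier among the $s$ cells before $i$ and also among the $s$ cells after $i$, or $\infty$ if there is no barrier. For an integer $s \ge 1$, let $Z_i(s)$ be the number of vertices $u$ whose cell has distance at most $s\lambda_u$ from $i$. Finally, let $Q_i = \max\{1, \max_s Z_i(s)/s\}$.

\begin{lemma}
  \label{lem:cost}
  If there is a barrier, then the running time is $\Oh(n + \sum_i Q_i^4M_i^3)$.
\end{lemma}
\begin{proof}
  We bound the terms of~\eqref{eq:time}. Cell $i$ contains at most $Z_i(1) \le Q_i$ vertices. By~\eqref{eq:cells}, each of them satisfies $|N[v]| \le Z_i(\lceil\lambda_v\rceil) \le 2\lambda_vQ_i$. If $v$ is a survivor in cell $i$, then $L_i \ge 1$ by Lemma~\ref{lem:guard}. As $v$ is not adjacent to the guard $g$ of a nearest good cell,
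  \begin{equation}
    \label{eq:survivor}
    \lambda_v < \delta(v, g) \le W(L_i + 1) \le 2WL_i.
  \end{equation}
  Barriers are good by~\eqref{eq:barrier} with $i = j$. So they contain no survivors, and $L_i \le M_i$.

  \emph{Components.} Consider adjacent survivors in cells $i$ and $i'$, and a barrier $j$. By~\eqref{eq:cells}, \eqref{eq:survivor}, and~\eqref{eq:barrier},
  \[
    |i - i'| \le 4W^2\max\{L_i, L_{i'}\}^2 \le \max\{|i - j|, |i' - j|\}.
  \]
  Thus $j$ is not in the interior of a shortest arc from $i$ to $i'$, so no edge between survivors passes over a barrier. A component that meets cell $i$ therefore stays within distance $M_i$ of it and has at most $Z_i(M_i) \le M_iQ_i$ vertices. Charging $|C|^3$ to each vertex of $C$ gives $\sum_C |C|^4 \le \sum_i Q_i(M_iQ_i)^3$.

  \emph{Candidates.} A guard $g$ in cell $i$ has $|N[g]| \le 4Q_i$, and every candidate in $N[g]$ has degree at most $\deg(g)$. These candidates contribute at most $\sum_i (4Q_i)^3$. All others are survivors, and by~\eqref{eq:survivor} they contribute at most $\sum_i Q_i(4WM_iQ_i)^2$.

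  \emph{Edges.} Let $J(v)$ be the set of cells within distance $\lambda_v$ of the cell of $v$. Since $\lambda_v \le e^{R/2} = \Oh(\nu)$, we have $|J(v)| = \Omega(\lambda_v)$. For $j \in J(v)$, the cell of any neighbor $u$ of $v$ is within distance $2\lambda_u\lambda_v$ of $j$, so $\deg(v) \le Z_j(\lceil 2\lambda_v\rceil) \le 3\lambda_vQ_j$. Averaging over $j$ gives $\deg(v) = \Oh(\sum_{j \in J(v)} Q_j)$. Each $j$ belongs to $J(v)$ for exactly $Z_j(1) \le Q_j$ vertices $v$. Hence $m = \Oh(\sum_j Q_j^2)$.
\end{proof}

\subsection{Concentration of the Running Time}
\label{sec:concentration}

In the next three lemmas we work in the Poisson model. We call non-negative random variables $Y_1, \dots, Y_\nu$ \emph{local} if $Y_i$ is determined by the cells within distance $n^{1/4}$ of $i$ and if, for each fixed $k$, we have $\Ex[Y_i^k] = \Oh(1)$ uniformly in $i$ and $n$. Fixed powers of local variables are again local.

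\begin{lemma}
  \label{lem:local}
  The sum of local variables is $\Oh(n)$ whp.
\end{lemma}
\begin{proof}
  By Markov's inequality for a large moment, whp.\ no $Y_i$ exceeds $n^{1/8}$. So we may truncate the variables at this value. Greedily color the cells with $q = \Oh(n^{1/4})$ colors such that cells of equal color have distance more than $2n^{1/4}$. The variables of one color are independent. By Hoeffding's inequality, their sum exceeds its mean by $n/q$ with probability at most $\exp(-2n^2/(q^2\nu n^{1/4})) = \exp(-\Omega(n^{1/4}))$. The means add up to $\Oh(n)$, and a union bound over the colors completes the proof.
\end{proof}

Neither $Q_i$ nor $M_i$ is local, but both can be replaced with local variables.

\begin{lemma}
  \label{lem:Q}
  Whp., $\sum_i Q_i^8 = \Oh(n)$.
\end{lemma}
\begin{proof}
  The variable $Z_i(s)$ is Poisson distributed with mean at most $3s\Ex[\lambda_v]n/\nu$. By~\eqref{eq:tail} and $\alpha > 1/2$, this is at most $\gamma s$ for a constant $\gamma \ge 1$. Hence $\Pr[Z_i(s) \ge xs] \le 2^{-xs}$ for $x \ge 6\gamma$. Summing over $s$ gives $\Pr[Q_i \ge x] \le 2^{1 - x}$, so all moments of $Q_i$ are bounded. It also follows that, whp., $Z_i(s) \le 6\gamma s$ for all $i$ and all $s \ge s_0 = \lceil\log^2 n\rceil$.

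  Call a vertex \emph{heavy} if its reach exceeds $n^{1/8}$. By~\eqref{eq:tail}, the number of heavy vertices counted by $Z_i(s_0)$ is Poisson distributed with mean $\Oh(s_0n^{-(2\alpha - 1)/8}) = n^{-\Omega(1)}$. So whp.\ it is $\Oh(1)$ for all $i$.

  Define $Q_i'$ like $Q_i$, but only using $s \le s_0$ and ignoring heavy vertices. Then $Q_i' \le Q_i$, and $Q_i'$ depends only on the cells within distance $s_0n^{1/8}$ of $i$. So these variables are local. Whp., $Q_i \le Q_i' + \Oh(1)$ for all $i$, and Lemma~\ref{lem:local} yields the claim.
\end{proof}

\begin{lemma}
  \label{lem:M}
  Whp., there is a barrier and $\sum_i M_i^6 = \Oh(n)$.
\end{lemma}
\begin{proof}
  The cells are good independently. By~\eqref{eq:tail}, a vertex has reach at most $2$ with probability at least $1/2$. Considering cells with only one vertex, we see that a cell is good with probability at least $\frac{n}{6\nu}e^{-n/\nu}$, which is at least a constant $p > 0$.

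  For cells $i$ and $j$ at distance $d$, the inequality in~\eqref{eq:barrier} fails with probability at most $\varepsilon_d = (1 - p)^{\lfloor\sqrt d/(2W)\rfloor + 1}$. These numbers are less than $1$ and have a finite sum. Each inequality is an increasing event in the set of good cells. By Harris' inequality, $j$ is a barrier with probability at least the constant $p' = \prod_{d \ge 0}(1 - \varepsilon_d)^2 > 0$.

  Call $j$ an \emph{$h$-barrier} if~\eqref{eq:barrier} holds for all $i$ with $|i - j| \le h$. This depends only on the cells within distance $2h$ of $j$. A cell is an $h$-barrier without being a barrier with probability at most $2\sum_{d > h}\varepsilon_d = \Oh(e^{-\eta\sqrt h})$, for a constant $\eta > 0$.

  Let $1 \le s \le \nu/2$ and $h = \lfloor\sqrt s\rfloor$. Among $s$ consecutive cells we can select $\Omega(\sqrt s)$ at pairwise distance more than $4h$. These are $h$-barriers independently, each with probability at least $p'$. Doing this on both sides of $i$ gives
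  \[
    \Pr[M_i > s] \le 2(1 - p')^{\Omega(\sqrt s)} + \Oh\big(se^{-\eta\sqrt h}\big) = \Oh\big(e^{-\eta's^{1/4}}\big)
  \]
  for a constant $\eta' > 0$.

  Now let $s_1 = \lceil\log^5 n\rceil$. Define $M_i'$ like $M_i$, but with $s_1$-barriers, and cap it at $s_1$. It depends only on the cells within distance $3s_1$ of $i$, and its moments are bounded because $M_i' \le \min\{M_i, s_1\}$. So these variables are local. By the above bounds, whp.\ every $s_1$-barrier is a barrier and $M_i \le s_1$ for all $i$. Then $M_i = M_i'$ for all $i$, and Lemma~\ref{lem:local} applies.
\end{proof}

With this, all ingredients of the main theorem are in place.

\begin{restated}
  \mainstatement
\end{restated}
\begin{proof}
  By Lemma~\ref{lem:triangular}, $G$ and its induced subgraphs have triangular orders. For weighted inputs we apply Theorem~\ref{thm:worst-case} directly. For unweighted inputs we run the three steps of Section~\ref{sec:simplicial}, whose running time~\eqref{eq:time} is always $\Oh(n^4)$. In both cases we return the complement of the independent set. This proves~(a).

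  Since $Q_i^4M_i^3 \le Q_i^8 + M_i^6$, Lemmas~\ref{lem:Q} and~\ref{lem:M} show that, whp., there is a barrier and $\sum_i Q_i^4M_i^3 = \Oh(n)$. This carries over from the Poisson model to the model with exactly $n$ vertices. By Lemma~\ref{lem:cost}, the running time is then $\Oh(n)$. In particular, a linear bound fails only with probability $\Oh(n^{-3})$. Together with~(a), this gives expected time $\Oh(n)$.
\end{proof}

The worst-case result is not specific to hyperbolic geometry. Unit disk graphs of Euclidean points in convex position were solved in polynomial time when the points are given; see Tkachenko and Wang~\cite{tw}. It turns out that the points are not needed.

\begin{corollary}
  Weighted \VC{} can be solved in $\Oh(n^4)$ time on unit disk graphs of points in convex position, given only the graph.
\end{corollary}
\begin{proof}
  Two opposite sides of a convex quadrilateral are together at most as long as its two diagonals. So the order along the convex hull satisfies~\eqref{eq:T}, and Theorem~\ref{thm:worst-case} applies.
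\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} separates two reasons why \VC{} is easy on hyperbolic random graphs. The geometry alone makes the problem polynomial, even if it is hidden and the weights are chosen by an adversary. Randomness then makes the unweighted problem linear. The constant in our linear bound is large, and we make no claim about practical running times.

The algorithm relies on the promise that a triangular order exists, and it does not decide whether this is the case. Our result also does not cover all intersection graphs of hyperbolic disks of logarithmic radius, which are solved with coordinates in~\cite{bhkww}. We leave open whether coordinates can be avoided there.

\subparagraph{Linear Time in the Worst Case.}

The strongest combination of the two parts of Theorem~\ref{thm:main} would be time $\Oh(n + m)$ on all strongly hyperbolic unit disk graphs. For the unweighted problem we can neither prove nor rule out this bound. For the weighted problem there is an obstacle, which we establish in Appendix~\ref{sec:reduction}.

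\begin{proposition}
  \label{prop:clique}
  Fix $k \ge 1$ and consider a complete $3k$-partite graph with $h$ vertices per part and non-negative integer edge weights. Finding a $3k$-clique of minimum weight reduces in $\Oh(h^{2k + 2})$ time to weighted \VC{} on a strongly hyperbolic unit disk graph with $\Oh(h^{k + 2})$ vertices and $\Oh(h^{2k + 2})$ edges.
\end{proposition}

A linear-time algorithm would thus find such cliques in time $\Oh(h^{2k + 2})$. The algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{np} takes time $h^{\omega k + o(1)}$ already without weights, where $\omega$ is the exponent of matrix multiplication. For large $k$ it would be beaten unless $\omega = 2$. We do not infer a cubic lower bound, since the recent subcubic algorithm for all-pairs shortest paths~\cite{avw} improves on exhaustive search for weighted cliques. The best worst-case exponent remains open.

\begin{thebibliography}{99}
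\small
\bibitem{abv} A.~Abboud, A.~Backurs, V.~Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. FOCS 2015.
\bibitem{ai} T.~Akiba, Y.~Iwata. Branch-and-reduce exponential/FPT algorithms in practice: A case study of vertex cover. \emph{Theor. Comput. Sci.} 609, 2016.
\bibitem{avw} J.~Alman, V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{bdhm} T.~Bläsius, E.~Dohse, D.~Haun, L.~Merker. Product structure and treewidth of hyperbolic uniform disk graphs. SoCG 2026. arXiv:2603.18997.
\bibitem{bffk} T.~Bläsius, P.~Fischbeck, T.~Friedrich, M.~Katzmann. Solving vertex cover in polynomial time on hyperbolic random graphs. STACS 2020. arXiv:1904.12503.
\bibitem{bfk} T.~Bläsius, T.~Friedrich, M.~Katzmann. Efficiently approximating vertex cover on scale-free networks with underlying hyperbolic geometry. \emph{Algorithmica}, 2023. arXiv:2010.02787.
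\bibitem{bfks} T.~Bläsius, T.~Friedrich, M.~Katzmann, D.~Stephan. Strongly hyperbolic unit disk graphs. STACS 2023. arXiv:2107.05518.
\bibitem{bhkww} T.~Bläsius, J.-P.~von der Heydt, S.~Kisfaludi-Bak, M.~Wilhelm, G.~van Wordragen. Structure and independence in hyperbolic uniform disk graphs. SoCG 2025. arXiv:2407.09362.
\bibitem{bkkm} H.~Broersma, T.~Kloks, D.~Kratsch, H.~Müller. Independent sets in asteroidal triple-free graphs. \emph{SIAM J. Discrete Math.} 12, 1999.
\bibitem{gavril} F.~Gavril. Algorithms for a maximum clique and a maximum independent set of a circle graph. \emph{Networks} 3, 1973.
\bibitem{gpp} L.~Gugelmann, K.~Panagiotou, U.~Peter. Random hyperbolic graphs: Degree sequence and clustering. ICALP 2012.
\bibitem{harris} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.
\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
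\bibitem{kpkvb} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat, M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} 82, 2010.
\bibitem{mrss} Y.~Maus, J.~Ruff, S.~Simons, G.~Skretas. Distributed symmetry breaking on hyperbolic random graphs. arXiv:2607.09170, 2026.
\bibitem{np} J.~Ne\v{s}et\v{r}il, S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26, 1985.
\bibitem{penner} R.~C.~Penner. The decorated Teichmüller space of punctured surfaces. \emph{Comm. Math. Phys.} 113, 1987.
\bibitem{tarjan} R.~E.~Tarjan. Decomposition by clique separators. \emph{Discrete Math.} 55, 1985.
\bibitem{tw} A.~Tkachenko, H.~Wang. Dominating set, independent set, discrete $k$-center, dispersion, and related problems for planar points in convex position. STACS 2025. arXiv:2501.00207.
\end{thebibliography}

\appendix

\section{Reduction from Weighted Cliques}
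\label{sec:reduction}

We arrange three groups of choices in a nested pattern, as in the reductions of Abboud, Backurs, and Vassilevska Williams~\cite{abv}. The realization uses determinants of plane vectors, which correspond to Penner's lambda lengths~\cite{penner}.

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
  \emph{The graph.} Divide the parts into three groups of $k$. In each group, number the ways of choosing one vertex per part by $t = 1, \dots, h^k$. There are $d = (kh)^2$ edges between any two groups.

  The \emph{skeleton} consists of three paths $P_0, P_1, P_2$ with $2d$ nodes each, one path per group, placed one after the other on a circle. For $j \le d$, a \emph{rung} joins the $j$-th last node of $P_g$ with the $j$-th node of $P_{g + 1}$, with indices modulo~$3$. No two skeleton edges cross, and every node is on exactly one rung. We identify the rungs between two paths with the edges between their groups. So each node $u$ stands for an edge $e(u)$.

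  Replace each node $u$ with a clique of vertices $(u, t, \beta)$, where $1 \le t \le h^k$ and $\beta \in \{0, 1\}$. If $u'$ follows $u$ on a path, join $(u, t, \beta)$ and $(u', t', \beta')$ exactly if $t' < t$. If $uu'$ is a rung, join them exactly if $\beta = \beta' = 1$. This graph has the claimed size.

  \emph{The weights.} Let $T$ be the total edge weight, $\Lambda = 2T + 1$, and $\Lambda' = 10h^k\Lambda$. Each vertex $(u, t, \beta)$ starts with weight $\Lambda'$. If $\beta = 0$ and choice $t$ contains an endpoint of $e(u)$, we subtract the weight of $e(u)$. At the first node of a path we add $\Lambda t$ and subtract the weight of the edges inside choice $t$. At the last node we subtract $\Lambda t$.

  Due to $\Lambda'$, an optimal independent set has a vertex in every clique. Along each path its values $t$ cannot decrease, so due to $\Lambda$ they are constant. Thus it selects a $3k$-clique, and every $3k$-clique can be selected. Each rung can avoid the subtraction at one of its two ends. It therefore costs the weight of its edge if both endpoints are selected, and nothing otherwise. Hence the optimum is $6d\Lambda'$ minus the minimum weight of a $3k$-clique.

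  \emph{Vectors for the skeleton.} We find $z_u \in \mathbb{R}^2$, with arguments increasing in $[0, \pi)$ along $P_0, P_1, P_2$, such that $[uv] = |\det(z_u, z_v)|$ is $1$ for skeleton edges and larger for all other pairs. Extend the skeleton to a triangulation of the polygon formed by its nodes. We can prescribe arbitrary positive values $[uv]$ on the edges of this triangulation. To do so, start with vectors on the two positive axes for the first and the last node. For a triangle with $v$ between two nodes $u, u'$ that are already placed, set $z_v = ([vu']z_u + [uv]z_{u'})/[uu']$.

  If all prescribed values are $1$, then the vectors are integral, and all values $[uv]$ are positive integers. A pair $ac$ outside of the triangulation crosses one of its edges $bd$, so the identity $[ac][bd] = [ab][cd] + [ad][bc]$ gives $[ac] \ge 2$. By continuity, we can now slightly increase the values of those edges of the triangulation that are not in the skeleton.

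  \emph{Vectors for the vertices.} If $uu^*$ is the rung at $u$, let $y_u = \pm z_{u^*}$ with $\det(z_u, y_u) = 1$. If $u'$ follows $u$ on a path, then no node lies between them, so $\det(y_u, z_{u'}) < 0 < \det(z_u, y_{u'})$. Going along each path, we can thus choose $c_u > 0$ such that
  \[
    c_{u'}\det(z_u, y_{u'}) = -c_u\det(y_u, z_{u'}) =: c_{uu'} > 0.
  \]
  Let $j(u)$ be the position of $u$ on its path, let $\sigma_0 = 2$ and $\sigma_1 = -1$, and assign to $(u, t, \beta)$ the vector
  \[
    (1 + \sigma_\beta\varepsilon^{3/2})\,z_u + \varepsilon c_u\big(t + j(u)/2\big)\,y_u.
  \]
  For $\varepsilon \to 0$, the absolute determinant of the vectors of $(u, t, \beta)$ and $(u', t', \beta')$ is
  \[
    \begin{cases}
      \Oh(\varepsilon) & \text{if } u = u',\\
      1 + \varepsilon c_{uu'}(t' - t + 1/2) + \Oh(\varepsilon^{3/2}) & \text{if $u'$ follows $u$ on a path},\\
      1 + (\sigma_\beta + \sigma_{\beta'})\varepsilon^{3/2} + \Oh(\varepsilon^2) & \text{if $uu'$ is a rung},\\
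      {[uu']} + \Oh(\varepsilon) & \text{if $u \ne u'$ are non-adjacent in the skeleton}.
    \end{cases}
  \]
  So for small $\varepsilon$, it is less than $1$ for the edges of our graph and greater than $1$ for all other pairs.

  \emph{The points.} Map a vector with length $\ell$ and argument $\psi$ to the point with radius $R/2 + 2\log\ell$ and angle $2\psi$. By~\eqref{eq:distance}, the ratio $\cosh(\dist(p, p'))/\cosh(R)$ tends to the squared determinant of the two vectors as $R \to \infty$. Hence, for large $R$, all points lie in $B_O(R)$ and represent the graph. The reduction only has to output the graph and its weights, so the points need not be computed.
\end{proof}

\end{document}
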